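\documentclass[10pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\DD}{\mathbf D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\Mbar}{\overline M}
\newcommand{\Hbar}{\overline H}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{The genus zero Gromov--Witten invariants of $[\Sym^2X]$\\ and hyperelliptic curves in four-manifolds}
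\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wise expressed the genus zero Gromov--Witten invariants of $[\Sym^2\PP^2]$ with point conditions in terms of the numbers of hyperelliptic plane curves through $3d+1$ points. We extend his formula to closed symplectic four-manifolds, under a homological condition on the curve class. The curves are counted with signs, for a generic almost complex structure. The condition holds for every class on a rational surface with $K^2\ge0$, and in particular on all del Pezzo surfaces. This range is optimal: on every rational surface with $K^2<0$ we find a class for which the formula is false.
\end{abstract}

\tableofcontents

\section{Introduction}

A map from a hyperelliptic curve to a surface $X$ gives a family of pairs of points of $X$ over a rational base. Graber \cite{G} used this observation to count hyperelliptic plane curves through the genus zero invariants of $\Hilb_2\PP^2$, and Wise \cite{W1} did the same with the orbifold $[\Sym^2\PP^2]$. Both proofs depend on the transitivity of $\mathrm{PGL}_3$ on pairs of distinct points. The formula they lead to makes no reference to the plane, and our aim is to find out on which surfaces it holds.

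Let $(X,\omega)$ be a closed symplectic four-manifold, let $\beta\in H_2(X,\ZZ)$ be nonzero, and suppose that $n=c_1(\beta)+1\ge0$. For $g\geq2$, let $\Hbar_g\subset\Mbar_g$ be the substack of stable hyperelliptic curves, and put
\[
N(\beta,g)=\int_{[\Mbar_{g,n}(X,\beta)]^{\rm vir}}\mathrm{st}^*[\Hbar_g]\prod_{i=1}^n\mathrm{ev}_i^*[\mathrm{pt}],
\]
where $\mathrm{st}$ is the stabilization map to $\Mbar_g$. When $X$ is projective, $(2g+2)!\,N(\beta,g)$ is the genus zero invariant of $[\Sym^2X]$ with $2g+2$ orbifold points and $n$ point conditions (Proposition~\ref{orbifold}). For the plane it is the number called $J(d,g)$ in \cite{W1}.

Now choose an $\omega$-tame almost complex structure $J$ and points $p_1,\dots,p_n\in X$. Let $E(\beta,g)$ be the signed number of simple $J$-holomorphic maps of class $\beta$ through these points whose domain is a smooth hyperelliptic curve of genus $g$. We are concerned with the identity
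\begin{equation}\label{formula}
\sum_{g\ge2}N(\beta,g)\,u^{2g+2}=\sum_{g\ge2}E(\beta,g)\Bigl(2\sin\frac u2\Bigr)^{2g+2}.
\end{equation}
Since $2\sin(u/2)=\sum_{h\ge0}(-\frac14)^hu^{2h+1}/(2h+1)!$, the coefficient of $u^{2g+2}/(2g+2)!$ on the right is a sum over the partitions of a set of $2g+2$ elements into odd parts. In that form, \eqref{formula} for the complex structure of $\PP^2$ is the first main theorem of \cite{W1}.

On every other rational surface there are classes for which the algebraic count is infinite (Proposition~\ref{integrable}), so we must allow $J$ to vary. We call the choices \emph{generic} if $J$ lies outside a suitable meagre set and the points then lie outside a suitable set of measure zero.

In Section~\ref{moduli} we show that, for generic choices and apart from certain multiple covers, every stable map satisfying the constraints is a comb: a smooth curve with contracted teeth attached at Weierstrass points. We also compute the contribution of the combs. This gives the following theorem in Section~\ref{enum}.

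\begin{mainthm}\label{main1}
Let $(X,\omega)$ be a closed symplectic four-manifold. Assume that
\begin{itemize}
\item[$(*)$] there is no $\gamma\in H_2(X,\ZZ)$ with $\gamma^2>0$ and $0<2\omega(\gamma)\le\omega(\beta)$ such that either $c_1(\gamma)=-1$, or $c_1(\gamma)=0$ and $\beta$ is a multiple of $\gamma$.
\end{itemize}
For generic choices, the simple hyperelliptic curves of class $\beta$ through $c_1(\beta)+1$ points are finite in number and cut out transversally, and \eqref{formula} holds. In particular the integers $E(\beta,g)$ do not depend on the choices.
\end{mainthm}

Condition $(*)$ holds for all classes if $b^+=1$, $c_1^2\ge0$ and $c_1\cdot[\omega]>0$. This covers the del Pezzo surfaces and the rational elliptic surface. It also holds for primitive classes when $c_1$ is torsion, as on an Enriques surface.

One would like to remove $(*)$. In Section~\ref{sharp} we prove that this cannot be done, and so obtain the exact range of the formula among rational surfaces.

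\begin{mainthm}\label{main2}
Let $X$ be a smooth projective rational surface with a K\"ahler form. Formula \eqref{formula} holds in every class, for generic choices, if and only if $K_X^2\ge0$. If $K_X^2<0$, there is a class with $c_1(\beta)=1$ for which, for generic choices, the coefficients of $u^8$ on the two sides differ by an odd integer.
\end{mainthm}

We do not obtain a corrected formula in all genera when $(*)$ fails, and we do not treat higher symmetric powers.

Several other surfaces have been studied algebraically. Pontoni \cite{Po} applied Graber's method to $\PP^1\times\PP^1$. For the reduced invariants of abelian and K3 surfaces, the analogue of \eqref{formula} is used to define hyperelliptic counts, or is derived from a transversality assumption \cite{R,BOPY,Ob}. The second main theorem of \cite{W1}, on the crepant resolution conjecture, has been extended by Nesterov \cite{N1,N2} and plays no part here.

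The combs and the Hodge integral that weights them are due to Wise \cite{W1,W2}. Our model for the passage to generic almost complex structures is Zinger's proof \cite{Z2} of Pandharipande's formula \cite{Pan} for Fano classes on threefolds. The leading obstruction to smoothing a contracted component goes back to Ionel \cite{I} and Zinger \cite{Z1}; see also \cite{DW,ES}. We prove the version that we need. Homogeneity is replaced by Lemma~\ref{exit}, which finds one extra condition on each hyperelliptic component of a reducible curve.

\section{Basic facts about hyperelliptic curves}

\subsection{Stable hyperelliptic curves}\label{stable}

The stack $\Hbar_g$ is smooth of dimension $2g-1$. A stable curve $\Sigma$ belongs to it exactly when it has an involution $\iota$, with finitely many fixed points, whose quotient is a tree of smooth rational curves \cite[Chapters X and XI]{ACG}. A component that is not preserved by $\iota$ is therefore rational. The preimage of a subtree is either connected or consists of two disjoint copies of that subtree.

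\begin{lemma}\label{image}
Let $\Sigma$ be a smooth connected curve with an involution $\iota$ whose quotient is rational. If $a:\Sigma\to C$ is a nonconstant map to a smooth curve of genus at least two, then $C$ is hyperelliptic and $a$ commutes with the involutions.
\end{lemma}
\begin{proof}
The involution acts by $-1$ on holomorphic forms. Hence the composite of $a$ with the canonical map of $C$ factors through $\Sigma/\iota$. The canonical image is thus rational, so $C$ is hyperelliptic and $a\iota$ is either $a$ or $\iota_Ca$. The first case is impossible because $C$ is not rational.
\end{proof}

For $h\ge1$, let $W_h\subset\Mbar_{h,1}$ be the stack of stable hyperelliptic curves with a marked fixed point of the involution. It is smooth of dimension $2h-1$, and $W_1=\Mbar_{1,1}$. Write $\EE$ for the Hodge bundle and $\psi$ for the cotangent class. Wise's integral \cite{W2}, used in \cite[Section 3.6]{W1}, is
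\begin{equation}\label{hodge}
\int_{W_h}\frac{c(\EE^\vee)^2}{1-\psi}=\frac{(-1/4)^h}{(2h+1)!}.
\end{equation}
The factorial appears because we do not order the other $2h+1$ branch points.

\begin{lemma}\label{basepoint}
If $(Z,w)\in W_h$, some section of the dualizing sheaf of $Z$ is nonzero at $w$.
\end{lemma}
\begin{proof}
Let $Z_0$ be the normalization of the component through $w$. If $Z_0$ has positive genus, extend a suitable holomorphic form on it by zero. Otherwise $\iota$ has two fixed points on $Z_0$, one of them $w$. By stability, some point $x\in Z_0$ over a node has $\iota x\ne x$. Either $x$ and $\iota x$ are glued together, or they are attached to the preimage of a subtree of $Z/\iota$. That preimage is connected, since $Z$ has no unmarked rational tails. In both cases a cycle in the dual graph passes through $x$ and $\iota x$. A section with residues $\pm1$ along this cycle, and no other poles, has two simple poles on $Z_0\cong\PP^1$ and hence no zeros there.
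\end{proof}

\subsection{The orbifold invariants}

The next proposition connects our notation with that of \cite{W1}. It is not needed for the proofs of the main theorems.

\begin{proposition}\label{orbifold}
Let $X$ be a smooth projective surface, and let $B$ be the class of $[(p\times X\cup X\times p)/S_2]$ in $[\Sym^2X]$. The genus zero invariant of class $\beta$ with $2g+2$ unconstrained orbifold points and $n$ insertions of $B$ equals $(2g+2)!\,N(\beta,g)$.
\end{proposition}
\begin{proof}
Let $\mathcal K$ be the space of orbifold stable maps with no ordinary marked points. Taking the double cover and stabilizing gives a map $\mathcal K\to\Mbar_g(X,\beta)$. In either theory, a point condition contributes the class obtained by integrating $f^*[\mathrm{pt}]$ over the fibers of the genus $g$ curve. It therefore suffices to compare the virtual classes.

Let $\mathfrak M$ be Costello's smooth stack of genus $g$ curves with components labelled by curve classes, and let $\mathfrak K$ be the corresponding smooth stack of double covers, which is proper over $\mathfrak M$. Then $\mathcal K=\mathfrak K\times_{\mathfrak M}\Mbar_g(X,\beta)$, compatibly with virtual classes \cite{Co}. The map $\mathrm{st}:\mathfrak M\to\Mbar_g$ is flat, and smooth curves are dense both in $\mathfrak K$ and in $\mathrm{st}^{-1}(\Hbar_g)$. Counting orderings of the branch points, we see that $[\mathfrak K]$ pushes forward to $(2g+2)!\,\mathrm{st}^*[\Hbar_g]$. Finally, virtual pullback commutes with proper pushforward \cite{Ma}, and the algebraic and symplectic invariants of $X$ agree \cite{LT2}.
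\end{proof}

\section{Moduli of hyperelliptic stable maps}\label{moduli}

\subsection{Notation}\label{notation}

Let $\cZ_g\subset\Mbar_{g,n}(X,\beta)$ be the compact space of $J$-holomorphic stable maps that send the marked points to $p_1,\dots,p_n$ and whose stabilized domain lies in $\Hbar_g$. If $\cZ_g$ is divided into open and closed pieces, then $N(\beta,g)$ is the sum of their contributions.

We use the virtual class through its standard local description \cite{FO,LT1,Par}. Suppose that near such a piece we add to the Cauchy--Riemann equation an inhomogeneous term $e$, supported away from the nodes and ranging over an orbibundle of finite rank. Suppose that the linearized equation, with the constraints imposed, becomes surjective. Then the nearby solutions form an oriented topological orbifold, with charts given by the gluing parameters and the kernel of the linearization \cite[Appendix B]{Par}. The contribution of the piece is the Euler number of the orbibundle, localized by the section $e$.

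\subsection{Dimensions}\label{dimensions}

All dimensions in this section are complex dimensions, that is, half the real ones.

Consider tuples of simple curves with distinct images, carrying finitely many distinct marked points. For generic $J$ these form manifolds of the expected dimension. This remains true if we require the pointed domains to lie in given submanifolds of their Teichm\"uller spaces, and the images of the marked points to lie in a given submanifold of a power of $X$. Indeed, when $J$ varies, the linearized equation and the evaluation map are already surjective for each fixed pointed domain \cite[Sections 3.2 and 3.4]{MS}. We may likewise impose the vanishing of the differential at a marked point \cite{OZ}. Only countably many such conditions will be used.

In particular, the simple curves of class $\gamma$ move in families of dimension
\begin{equation}\label{dims}
c_1(\gamma)-1\ \text{ (rational)},\qquad c_1(\gamma)\ \text{ (elliptic)},\qquad c_1(\gamma)+1\ \text{ (hyperelliptic of genus $\ge2$)}.
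\end{equation}
The last number is $c_1(\gamma)+2(1-g)+(2g-1)$. By Sard's theorem, no member of a family of dimension less than $n$ passes through $n$ generic points.

\subsection{Comb curves}

Let $\varphi:C\to X$ be a simple hyperelliptic curve of class $\beta$ with $\varphi(x_i)=p_i$. We linearize the Cauchy--Riemann equation, letting $(C,x_1,\dots,x_n)$ vary among pointed hyperelliptic curves and using sections of $\varphi^*TX$ that vanish at the $x_i$. The resulting operator $D_\varphi$ has index zero and is complex linear up to a compact operator. Its determinant line is thus oriented, and if $D_\varphi$ is invertible it has a sign, written $\sign(\varphi)$. This is the sign used in $E(\beta,g)$.

\begin{definition}
A \emph{handle} is a simple immersed hyperelliptic curve $\varphi:C\to X$ of class $\beta$ and genus $g'\ge2$ with the following properties: each $p_i$ has exactly one preimage, no such preimage is a Weierstrass point, and $D_\varphi$ is invertible.

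Let $w_1,\dots,w_{2g'+2}$ be the Weierstrass points, and let $\mathbf h=(h_1,\dots,h_{2g'+2})$ be nonnegative integers. A \emph{comb} of type $(\varphi,\mathbf h)$ is obtained by attaching a contracted curve from $W_{h_j}$, called a \emph{tooth}, at each $w_j$ with $h_j>0$.
\end{definition}

The combs of one type form a compact subset $W(\varphi,\mathbf h)\cong\prod_{h_j>0}W_{h_j}$ of $\cZ_g$, where $g=g'+\sum h_j$. The rest of this section proves the following two statements.

\begin{theorem}\label{allcombs}
If $(*)$ holds and the choices are generic, every point of $\cZ_g$ is a comb.
\end{theorem}

\begin{theorem}\label{contribution}
For any tame $J$ and any handle $\varphi$, the set $W(\varphi,\mathbf h)$ is open and closed in $\cZ_g$. Its contribution to $N(\beta,g)$ is
\[
\sign(\varphi)\prod_{j=1}^{2g'+2}\frac{(-1/4)^{h_j}}{(2h_j+1)!}.
\]
\end{theorem}

\subsection{The evaluation map}\label{evaluation}

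Take a point of $\cZ_g$ and forget its markings, obtaining a stable map $f:\Sigma\to X$. Its image is a union of distinct simple curves $\varphi_j:C_j\to X$, with $C_j$ smooth and connected. We call these the \emph{image curves}. If $\beta_j$ and $m_j$ are their classes and multiplicities, then $\beta=\sum m_j\beta_j$. Every component of $\Sigma$ of positive genus survives in the stabilization $\Sigma^{\rm st}$ and is preserved by $\iota$. By Lemma~\ref{image}, each $C_j$ of genus at least two is hyperelliptic.

\begin{lemma}\label{exit}
Suppose that $C_1$ has genus at least two and that another image curve $C_2$ has positive genus. Then there is an $x\in C_1$ such that both $\varphi_1(x)$ and $\varphi_1(\iota x)$ lie in $\bigcup_{j\ne1}\varphi_j(C_j)$. The case $x=\iota x$ is allowed.
\end{lemma}
\begin{proof}
Choose components $\Sigma_1$ and $\Sigma_2$ covering $C_1$ and $C_2$, and join their images by a chain in the tree $\Sigma^{\rm st}/\iota$. Replace $\Sigma_1$ by the last component over this chain that covers $C_1$. Let $T'$ be the part of the chain after the image of $\Sigma_1$, and let $\tau$ be the node at which $T'$ begins.

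The preimage of $T'$ is connected, because it contains the invariant component $\Sigma_2$. Its inverse image $\Sigma'$ in $\Sigma$ is connected as well. No component of $\Sigma'$ covers $C_1$: this holds over $T'$ by the choice of $\Sigma_1$, and the components contracted by stabilization are rational. Since $f$ is not constant on the connected curve $\Sigma'$, the set $f(\Sigma')$ is a union of image curves other than $C_1$.

The points of $\Sigma_1$ over $\tau$ lie in $\Sigma'$ and form an orbit of $\iota$. By Lemma~\ref{image}, their images in $C_1$ form the required pair.
\end{proof}

\begin{proposition}\label{single}
Let the choices be generic, and suppose that $\sum(m_j-1)c_1(\beta_j)\ge0$. Then there is exactly one image curve, it has genus at least two, and $(m_1-1)c_1(\beta_1)=0$. If $m_1=1$, the given point of $\cZ_g$ is a comb.
\end{proposition}
\begin{proof}
The hypothesis says that $\sum c_1(\beta_j)\le c_1(\beta)=n-1$. Let $a$ be the number of image curves of genus at least two and $r$ the number of rational ones. By \eqref{dims}, the tuple of image curves moves in dimension
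\begin{equation}\label{tuple}
\sum c_1(\beta_j)+a-r.
\end{equation}
This must be at least $n$, so $a\ge1$.

Suppose that at least two image curves have positive genus. On each of the $a$ hyperelliptic curves, mark the one or two points given by Lemma~\ref{exit}. For each of these, mark a point with the same image on a different curve. Suppose that $P$ distinct points have been marked, with $Q$ distinct images in $X$. Each image is attained at least twice, so $2Q\le P$.

The markings add $P$ parameters, and the coincidences of their images impose $2(P-Q)$ conditions. On each hyperelliptic curve, either two specified markings are conjugate or one is a Weierstrass point. This imposes $a$ further conditions. By Section~\ref{dimensions}, the configuration moves in dimension
\[
\sum c_1(\beta_j)+a-r+P-2(P-Q)-a\ \le\ n-1,
\]
which is impossible. Thus $a=1$ and no image curve is elliptic. Now \eqref{tuple} forces $r=0$ and $c_1(\beta_1)=c_1(\beta)$, proving the first assertion.

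Suppose that $m_1=1$, so that $\varphi=\varphi_1$ moves in a family of dimension exactly $n$. The existence of a zero of $d\varphi$ is a condition of codimension one. So is the existence of a point $x\ne\iota x$ with $\varphi(x)=\varphi(\iota x)$. Neither occurs. By the same dimension count, no $p_i$ is a multiple point or the image of a Weierstrass point. By Sard's theorem $(p_1,\dots,p_n)$ is a regular value of the evaluation map, so $D_\varphi$ is invertible. Hence $\varphi$ is a handle.

The curve $\Sigma$ has a single noncontracted component $\Sigma_1$, with normalization $C_1$. It is therefore a stable curve, and it carries the involution. The two branches at a node of $\Sigma_1$ would be conjugate points with the same image, so $\Sigma_1=C_1$.

The rest of $\Sigma$ is a union of preimages of subtrees, each attached along one orbit $\{x,\iota x\}$. Such a preimage is connected, since $\Sigma$ has no rational tails. It is contracted by $f$, so $\varphi(x)=\varphi(\iota x)$ and therefore $x=\iota x$. It is thus a tooth. Finally, the marked points can only be the unique preimages of the $p_i$.
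\end{proof}

\begin{proof}[Proof of Theorem~\ref{allcombs}]
By \eqref{dims}, an image curve with $c_1(\beta_j)<0$ has genus at least two and $c_1(\beta_j)=-1$. The adjunction inequality
\begin{equation}\label{adjunction}
\beta_j^2\ge2g(C_j)-2+c_1(\beta_j)
\end{equation}
then gives $\beta_j^2>0$, so $m_j=1$ by $(*)$. Thus Proposition~\ref{single} applies. If $m_1>1$, then $c_1(\beta_1)=0$ and $\beta_1^2>0$, which again contradicts $(*)$.
\end{proof}

\subsection{The obstruction bundle for comb curves}\label{obstruction}

We now prove Theorem~\ref{contribution}. Write $W=W(\varphi,\mathbf h)$, and let $j$ run over the indices with $h_j>0$.

Represent the pointed hyperelliptic curves near $(C,x_1,\dots,x_n)$ by a family $V$ in which the complex structure is constant near the Weierstrass points. Fix a coordinate $z_j$ at $w_j$ that is odd under $\iota$. Let $L_j$ be the tangent line bundle at the marked point over $W_{h_j}$, so that $c_1(L_j)=-\psi$. Using a partition of unity on $W_{h_j}$, we choose the following data on each tooth, smoothly in the family.
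\begin{enumerate}
\item[(a)] An odd holomorphic coordinate $\zeta_j$ at the marked point, with values in $L_j$ and with derivative the identity. We scale a metric on $L_j$ so that its range contains the disc $|\zeta_j|<3$.
\item[(b)] A linear map $\lambda_j$ from $\EE_j^\vee$ to the $(0,1)$-forms supported away from this disc and from the nodes, such that $\int\lambda_j(e)\wedge\eta=e(\eta)$ for all $\eta\in\EE_j$.
\end{enumerate}
The plumbing $z_j\zeta_j=t_j$, for small $t_j\in L_j$, together with the parameters in $V$ and $W$, parameterizes the nearby pointed hyperelliptic curves.

Identify a neighborhood of $\varphi(w_j)$ with a ball in the complex vector space $T_j=T_{\varphi(w_j)}X$, so that $J=i$ at the origin. Consider the equation
\begin{equation}\label{thick}
\dbar_Jf=\sum_j\lambda_j(e_j)^{0,1},\qquad f(x_i)=p_i,\qquad e_j\in\EE_j^\vee\otimes T_j,
\end{equation}
where the $(0,1)$-part is taken with respect to $J(f)$.

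At a comb, the linearization of \eqref{thick} in $f$, $V$ and the $e_j$ is block triangular. One diagonal block is $D_\varphi$. The others are the complex linear maps $(\xi,e_j)\mapsto\dbar\xi-\lambda_j(e_j)$, where $\xi$ is a $T_j$-valued function on the tooth vanishing at the marked point. These are isomorphisms by Serre duality. By Section~\ref{notation}, the solutions of \eqref{thick} near $W$ are parameterized homeomorphically by a neighborhood of the zero section in $\bigoplus L_j$. Their orientation is $\sign(\varphi)$ times the complex one. It remains to understand the section $(e_j)$.

Fix $j$ and omit it from the notation. Define
\[
\sigma:L\to\EE^\vee\otimes T,\qquad \sigma(t)(\eta)=-2\pi i\,\eta(t)\,\varphi'(0),
\]
where $\varphi'(0)$ is the derivative in the coordinate $z$. This is an injection of vector bundles, by Lemma~\ref{basepoint} and because $\varphi$ is an immersion.

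\begin{lemma}\label{leading}
We have $e=\sigma(t)+o(|t|)$, uniformly as the solution approaches $W$.
\end{lemma}
\begin{proof}
By continuity we may assume $t\ne0$. For $|t|\le r\le1$, let $\Sigma(r)$ be the tooth together with the part $|z|\le r$ of the neck. Let $\cE(r)=\frac12\int_{\Sigma(r)}|df|^2$, computed with a flat Hermitian metric on $T$. After rescaling $z$ once, we may assume that $\cE(1)$ is small and that $|J(f)-i|\le\varepsilon$ on $\Sigma(1)$, for a small fixed $\varepsilon$. Constants written $A$ are uniform over $W$.

We first bound the energy. Let $\omega_0$ be the flat K\"ahler form. By Stokes' theorem and Wirtinger's inequality,
\[
\int_{\Sigma(r)}f^*\omega_0\le\frac12\int_{|z|=r}|\partial_\theta f|^2\,d\theta\le\frac{1+A\varepsilon}2\,r\,\cE'(r).
\]
Since $|\dbar f|\le A\varepsilon|df|+A|\lambda(e)|$, the left side is at least $(1-A\varepsilon)\cE(r)-A|e|^2$. For small $\varepsilon$ we obtain $\cE(r)\le\frac23r\cE'(r)+A|e|^2$. Thus $(\cE(r)-A|e|^2)r^{-3/2}$ is nondecreasing, and
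\begin{equation}\label{energy}
\cE(r)^{1/2}\le A\bigl(|e|+r^{3/4}\bigr).
\end{equation}

Choose a point $y$ with $|z(y)|=|t|$. Let $F$ be $f-f(y)$ followed by a real linear map, tending to the identity, that carries $J(f(y))$ to $i$. Then
\begin{equation}\label{almost}
\dbar F=\lambda(e)+o\bigl(|\lambda(e)|\bigr)+O\bigl(|F|\,|dF|\bigr).
\end{equation}
Use a metric on the domain that is cylindrical on all necks, including those formed when the tooth degenerates. A unit vector $\eta\in\EE$ is uniformly bounded in this metric.

We apply interior elliptic estimates, and exponential decay on the necks of the tooth \cite[Lemma 4.7.3]{MS}. With \eqref{energy}, these bound both $\sup|F|$ and $\int|dF|$ over $\Sigma(|t|)$ by $A(|e|+|t|^{3/4})$. On the circle $|z|=r$, for $|t|\le r\le\frac12$, we have in the same way
\[
|dF|\le A\bigl(|e|+r^{3/4}\bigr),\qquad
|F|\le A\Bigl(|e|\bigl(1+\log\tfrac r{|t|}\bigr)+r^{3/4}\Bigr),\qquad
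|\eta|\le A\frac{|t|}r.
\]
Integrating against $dr/r$ gives, for fixed $\rho\le\frac12$,
\[
\int_{\Sigma(\rho)}|F|\,|dF|\,|\eta|\le A\bigl(|e|^2+\rho^{1/2}|t|\bigr).
\]

Now wedge \eqref{almost} with $\eta$ and integrate over $\Sigma(\rho)$. The residues at any nodes of the tooth cancel, so Stokes' theorem gives
\[
\oint_{|z|=\rho}F\eta=e(\eta)+o(|e|)+O(\rho^{1/2}|t|).
\]
On this circle, $\eta=-\eta(t)\,dz/z^2+o(|t|)$, and $F$ tends to $\varphi(z)=\varphi'(0)z+O(\rho^2)$. The left side is therefore $\sigma(t)(\eta)+O(\rho|t|)+o(|t|)$. It follows that $e=O(|t|)$, and then that $|e-\sigma(t)|\le A\rho^{1/2}|t|+o(|t|)$. Since $\rho$ is arbitrary, the lemma follows.
\end{proof}

Near $W$ we thus have $|e_j-\sigma_j(t_j)|\le\frac12|\sigma_j(t_j)|$ for every $j$. The section $(e_j)$ vanishes exactly on $W$, so $W$ is open in $\cZ_g$. The straight line homotopy from $(e_j)$ to $(\sigma_j(t_j))$ has no zeros off $W$ either. The localized Euler number is consequently
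\[
\sign(\varphi)\prod_j\int_{W_{h_j}}c_{\rm top}\bigl((\EE_j^\vee\otimes T_j)/L_j\bigr)
=\sign(\varphi)\prod_j\int_{W_{h_j}}\frac{c(\EE^\vee)^2}{1-\psi}.
\]
By \eqref{hodge}, this proves Theorem~\ref{contribution}. \qed

\section{Gromov--Witten invariants and enumerative geometry}\label{enum}

\subsection{Curves through generic points}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Theorem~\ref{allcombs}, every simple hyperelliptic curve of class $\beta$ through the points is a handle. It is therefore cut out transversally. By Theorem~\ref{contribution}, the compact space $\cZ_g$ is the disjoint union of the open sets $W(\varphi,\mathbf h)$, so there are finitely many handles of each genus. Their genus is bounded by \eqref{adjunction}. Adding the contributions gives
\[
N(\beta,g)=\sum_{g'=2}^gE(\beta,g')\sum_{h_1+\dots+h_{2g'+2}=g-g'}\ \prod_j\frac{(-1/4)^{h_j}}{(2h_j+1)!},
\]
which is \eqref{formula}. This system is unitriangular, so the invariants $N(\beta,g)$ determine the numbers $E(\beta,g)$.
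\end{proof}

\begin{corollary}\label{nef}
Suppose that $b^+(X)=1$, $c_1^2\ge0$ and $c_1\cdot[\omega]>0$. Then \eqref{formula} holds in every class for generic choices. In particular, $\sum_gN(\beta,g)u^{2g+2}$ is a polynomial in $2\sin(u/2)$ with integer coefficients, of degree at most $\beta^2-c_1(\beta)+4$. This applies to every rational surface with $K^2\ge0$ and any K\"ahler form.
\end{corollary}
\begin{proof}
A class $\gamma$ with $\gamma^2>0$ and $\omega(\gamma)>0$ lies in the open forward cone of the Lorentzian intersection form. The class $c_1$ is a nonzero point of the closure of this cone. Hence $c_1(\gamma)>0$, and $(*)$ holds. The degree bound is \eqref{adjunction}. On a rational surface with $K^2\ge0$, Riemann--Roch shows that $-K$ is effective, so $c_1\cdot[\omega]>0$.
\end{proof}

\subsection{Integrable complex structures}

For $\PP^2$, comparison with Wise's theorem shows that our signed counts equal the algebraic ones. The plane is special in this respect.

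\begin{proposition}\label{integrable}
On a smooth projective rational surface other than $\PP^2$, there are $\beta$ and $g$ such that infinitely many smooth hyperelliptic algebraic curves of class $\beta$ and genus $g$ pass through $c_1(\beta)+1$ general points.
\end{proposition}
\begin{proof}
The surface has a birational morphism to a Hirzebruch surface. Pull back a very ample class that has degree two on the fibers and genus $g\ge3$. Its smooth members are hyperelliptic. By Riemann--Roch, the linear system has dimension at least $c_1(\beta)+g-1>c_1(\beta)+1$.
\end{proof}

\begin{example}
The signs in Theorem~\ref{main1} are necessary. Let $X=\PP^1\times\PP^1$ with its complex structure and let $\beta=(2,4)$, so that $n=13$. The curves through $13$ general points form a pencil. Reducible curves and curves of geometric genus at most one move in dimension at most $12$, so they do not occur in it. The singular members are general curves of geometric genus two. They have one node, and their normalizations are handles.

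Thus $\cZ_3$ consists of the pencil and of combs, and the combs contribute $-\frac14N(\beta,2)$. Stable maps are unobstructed along the pencil, so its contribution is the degree on it of $[\Hbar_3]=9\lambda-\delta_0-3\delta_1$ \cite[Chapter 3]{HM}. The total space of the pencil is a rational surface of Euler characteristic $20$, which gives $\lambda=3$, $\delta_0=28$ and $\delta_1=0$. Hence $N(\beta,3)=-1-\frac14N(\beta,2)$. By Theorem~\ref{main1}, $E(\beta,3)=-1$ for generic $J$.
\end{example}

\section{Rational surfaces with $K^2<0$}\label{sharp}

Corollary~\ref{nef} proves one direction of Theorem~\ref{main2}. For the other, let $X$ be rational with $K^2<0$. It is deformation equivalent to the blowup of $\PP^2$ at $m\ge10$ points. Write $\ell$ for the class of a line and $\epsilon_1,\dots,\epsilon_m$ for the exceptional classes. For generic choices, each $\epsilon_i$ is represented by an embedded $J$-sphere, and exactly one $J$-sphere of class $\ell$ passes through $p_1$ and $p_2$. Put
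\[
R=9\ell-3(\epsilon_1+\dots+\epsilon_8)-2\epsilon_9-2\epsilon_{10},\qquad \beta=2R+\ell.
\]
Then $R^2=1$, $c_1(R)=-1$, $c_1(\beta)=1$ and $n=2$. We shall prove that
\begin{equation}\label{odd}
N(\beta,3)-E(\beta,3)+\tfrac14E(\beta,2)\quad\text{is an odd integer.}
\end{equation}
This number is the difference between the coefficients of $u^8$ in \eqref{formula}.

\subsection{The additional stable maps}

A genus two curve has $15$ connected \'etale double covers, and it is classical that all are hyperelliptic. Indeed, each is obtained by writing the curve as $y^2=f_2f_4$, with binary forms of degrees $2$ and $4$, and adjoining $\sqrt{f_2}$. The result is a double cover of the conic $s^2=f_2$.

\begin{lemma}\label{extra}
For generic choices, every point of $\cZ_2$ is a comb. The points of $\cZ_3$ that are not combs are exactly the following: an \'etale double cover of a genus two curve of class $R$, joined at one node to the sphere of class $\ell$ through $p_1$ and $p_2$.
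\end{lemma}
\begin{proof}
The maps described lie in $\cZ_3$ by the preceding remark. Conversely, since $c_1(\beta)=1$, Proposition~\ref{single} shows that a map which is not a comb has an image curve with $c_1=-1$, genus at least two and multiplicity at least two. This is impossible in genus two. In genus three it forces one component to be an \'etale double cover of a genus two curve, of class $R'$ say, and the other components to form rational trees.

The rational image curves have total Chern number $3$, counted with multiplicity. If there are $r$ of them, \eqref{tuple} is at most $3-r$. It must be at least two, so there is just one rational curve, with multiplicity one and class $\beta-2R'$. Stability excludes contracted components. The curve of class $R'$ is rigid, so both points lie on the sphere.

It remains to see that $R'=R$. Write $R'=R-\gamma$, with $\gamma=c\ell-\sum a_i\epsilon_i$. The sphere has class $\ell+2\gamma$, and $c_1(\gamma)=0$ gives $\sum a_i=3c$. Positivity of intersections with $\ell$ and the $\epsilon_i$ gives
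\[
a_i\ge0,\qquad a_9,a_{10}\le2,\qquad a_i=0\ \text{ for }i>10,\qquad c\le9.
\]
Put $s=a_9+a_{10}$, so that $0\le s\le4$ and $R\cdot\gamma=s$. Adjunction gives $(R')^2\ge1$, that is, $\gamma^2\ge2s$. By the Cauchy--Schwarz inequality,
\[
2s\le\gamma^2\le c^2-\frac{(3c-s)^2}8-\frac{s^2}2=\frac{s^2}2-\frac{(c-3s)^2}8.
\]
Hence $(s,c)$ is $(0,0)$ or $(4,12)$. The second case is excluded by $c\le9$, and the first gives $\gamma=0$.
\end{proof}

\begin{lemma}\label{parity}
The number of points of $\cZ_3$ that are not combs is finite and odd. They have no automorphisms.
\end{lemma}
\begin{proof}
By adjunction, the simple genus two curves of class $R$ are exactly the connected embedded curves of that class. We count them with Taubes' invariant $\Gr$. We use two theorems: when $b^+=1$, $\Gr$ agrees with the Seiberg--Witten invariant on classes pairing nonnegatively with all exceptional spheres \cite{T,LL2}; and when also $b_1=0$, the wall-crossing number is $\pm1$ for classes of nonnegative index \cite{LL1}.

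The class $R$ has index $R^2+c_1(R)=0$. Moreover
\[
R=(3\ell-\epsilon_1-\dots-\epsilon_8)-2K+2\sum_{i>10}\epsilon_i,
\]
where the first term is nef on the general blowup. It follows that $R$ pairs nonnegatively with every exceptional class. The class $K-R$ is negative on $\ell$, so it contains no $J$-curve. Hence $\Gr(R)=\pm1$.

The curves counted by $\Gr(R)$ have disjoint embedded components. None is an exceptional sphere, since $R$ would pair negatively with it. All components therefore have nonnegative square, and since $b^+=1$ and $R^2=1$, there is only one. So the number of genus two curves of class $R$ is odd.

Each such curve has $15$ double covers and meets the sphere transversally in $R\cdot\ell=9$ points. The deck transformation exchanges the two possible nodes over an intersection point. Each curve thus gives $135$ stable maps, all without automorphisms.
\end{proof}

\subsection{Their contributions}

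Let $\phi:\tilde C\to X$ be one of the double covers. For generic tame $J$, unbranched covers of simple curves of index zero are regular \cite{GW}. The linearized operator
\[
\DD:H^1(T_{\tilde C})\oplus W^{1,p}(\phi^*TX)\longrightarrow L^p(\Lambda^{0,1}\otimes\phi^*TX)
\]
is therefore an isomorphism for $1<p<\infty$. Here the complex structure varies in all of Teichm\"uller space. The hyperelliptic locus is a smooth hypersurface there. Its conormal line is spanned by the anti-invariant quadratic differential $q$, which vanishes only at the Weierstrass points of $\tilde C$.

Define a real linear functional $\Pi$ with values in $\CC$ by $\Pi(\DD(y,\xi))=q(y)$. By elliptic regularity it is given by integration against smooth forms, so it extends continuously to measures. For $x\in\tilde C$ and a coordinate $z$ at $x$, we obtain a real linear map
\[
\Pi_x:T_{\phi(x)}X\to\CC,\qquad \Pi_x(w)=\Pi(w\,\delta_x\,d\bar z).
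\]

\begin{lemma}\label{direction}
For generic $p_1,p_2$, the map $\Pi_x$ is invertible on the tangent line of the sphere, at every $x$ lying over an intersection point.
\end{lemma}
\begin{proof}
On the subbundle $d\phi(T\tilde C)$, the linearized operator is the $\dbar$-operator of $T\tilde C$. Hence $\Pi(d\phi\circ\mu)$ is a fixed nonzero multiple of $\int q\mu$ for every Beltrami differential $\mu$. If $x$ is not a Weierstrass point, $\Pi_x$ is thus invertible on the complex line $d\phi(T_x\tilde C)$. The complex lines on which it is not invertible form a proper real algebraic subset of $\PP(T_{\phi(x)}X)$. Taking all $x$ and all covers, the bad lines have measure zero in the restriction of $\PP(TX)$ to the genus two curves.

A sphere of class $\ell$ is embedded, with normal bundle of degree one. Its normal operator is surjective, and a nonzero element of the kernel has a single simple zero \cite[Appendix C]{MS}. So the map sending a pointed sphere to its tangent line is a local diffeomorphism to $\PP(TX)$. The spheres tangent to a bad line therefore have measure zero, and none of them passes through two generic points.
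\end{proof}

\begin{proposition}\label{pmone}
Each point in Lemma~\ref{parity} is isolated in $\cZ_3$ and contributes $\pm1$.
\end{proposition}
\begin{proof}
Let $v$ be the sphere, with coordinate $\zeta$, and let the node join $\zeta=0$ to $x\in\tilde C$. Both components are regular, the sphere remains so with its two point conditions, and they meet transversally. The nearby genus three stable maps through $p_1,p_2$ thus form a disc, parameterized by the gluing parameter $t$.

Gluing in a sphere does not change a complex curve. For $t\ne0$ we may therefore regard the glued map $f_t$ as defined on $\tilde C$, with complex structure given by a parameter $y=y(t)\to0$. We represent $y$ by a Beltrami differential supported away from $x$. In a coordinate $z$ centered at a point tending to $x$, the map $f_t$ converges to $v$ in the variable $\zeta=t/z$. Away from $x$ it converges to $\phi$.

The equation of the hyperelliptic locus is $H(y)=q(y)+O(|y|^2)$. We claim that
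\begin{equation}\label{winding}
H(y(t))=\pi\,\Pi_x\bigl(t\,v'(0)\bigr)+o(|t|).
\end{equation}
By Lemma~\ref{direction}, this shows that $t=0$ is an isolated zero with winding number $\pm1$, as required.

Fix a large number $k$, and take $t$ small in terms of $k$. Implied constants will not depend on $k$. Outside the disc $|z|<k|t|$, write $f_t=\exp_\phi\xi$, with $\sup|\xi|=O(1/k)$. There the Cauchy--Riemann equation reads
\[
\DD(y,\xi)=Q,\qquad |Q|=O\bigl((|\xi|+|y|)(|\xi|+|\nabla\xi|+|y|)\bigr).
\]
Let $\chi$ be a cutoff function rising from $0$ to $1$ on the annulus $k|t|\le|z|\le2k|t|$. Then
\begin{equation}\label{cutoff}
\DD(y,\chi\xi)=(\dbar\chi)\,\xi+\chi Q.
\end{equation}

On the annulus, convergence to $v$ gives $\xi=t\,v'(0)/z+O(k^{-2})$ and $|\nabla\xi|=O(k^{-2}|t|^{-1})$. Hence the $L^{4/3}$ norms of $(\dbar\chi)\xi$ and $\nabla\xi$ over the annulus, and the $L^4$ norm of $\xi$ over it, are all $O((|t|/k)^{1/2})$. Apply $\DD^{-1}$ to \eqref{cutoff} with $p=4/3$. Since $\sup|\xi|+|y|$ is small, the term $\chi Q$ can be absorbed, and we find
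\[
|y|+\|\chi\xi\|_{W^{1,4/3}}=O\bigl((|t|/k)^{1/2}\bigr).
\]
The embedding $W^{1,4/3}\subset L^4$ and H\"older's inequality now give $\|\chi Q\|_{L^1}+|y|^2=O(|t|/k)$.

Finally, $(\dbar\chi)\xi$ differs from $t\,v'(0)\,\dbar\chi/z$ by $O(|t|/k)$ in $L^1$, and $\dbar\chi/z$ converges as a measure to $\pi\delta_x\,d\bar z$. Applying $\Pi$ to \eqref{cutoff} gives \eqref{winding} with an additional error $O(|t|/k)$. As $k$ is arbitrary, the claim follows.
\end{proof}

By Lemma~\ref{extra}, Theorem~\ref{contribution} and Proposition~\ref{pmone}, the compact spaces $\cZ_2$ and $\cZ_3$ are disjoint unions of open pieces, each a family of combs or an isolated point. There are thus finitely many handles of genus two and three, and $E(\beta,2)$ and $E(\beta,3)$ are defined. The combs contribute $E(\beta,3)-\frac14E(\beta,2)$ to $N(\beta,3)$. By Lemma~\ref{parity}, the remaining contribution is a sum of an odd number of signs. This proves \eqref{odd} and Theorem~\ref{main2}. \qed

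\end{document}
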